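\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{A\!\!}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\var}{\operatorname{var}}

\title{\textbf{Unknown Sparsity with Unknown Noise:\\ Optimal Rates and Inference}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical sparsity $s_q(x)$ of a signal $x\in\R^p$ is the exponential of the order-$q$ R\'enyi entropy of $|x|/\|x\|_1$. Lopes showed how to estimate it from $n$ random linear measurements, with asymptotic confidence intervals, when $q\in(0,2]\setminus\{1\}$ and the noise is i.i.d.\ from a known symmetric law with finite mean. The variance of that estimator diverges as $q\to1$.

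We give an estimator that applies to every $q>0$ and uses no information about the noise, which may be any vector independent of the measurement matrix. For $q\leq 2$ and a bounded noise-to-signal ratio, its relative error is of order $\min\{|1-q|^{-1},\,1+\log s_q(x)\}/\sqrt n$, and its confidence intervals have coverage error $\mathcal O(\log n/\sqrt n)$. Both bounds hold in finite samples, uniformly in $q$, $p$, $x$ and the noise.

We also prove that this error rate is \emph{minimax optimal} for $q$ bounded away from $0$, even among procedures with adaptive and noiseless measurements. Finally, for $s_0(x)=\|x\|_0$, we show that the optimal non-adaptive rate over $s$-sparse signals is $\sqrt{\log(s/n)/n}$.
\end{abstract}

\section{Introduction}
We work in the compressed sensing model
\begin{equation}\label{model}
y_i=\langle a_i,x\rangle+\e_i,\qquad i=1,\dots,n,
\end{equation}
where the user chooses the rows $a_i$ of a matrix $A\in\R^{n\times p}$, the signal $x\in\R^p\setminus\{0\}$ is unknown, and $\e\in\R^n$ is noise. Choosing $n$, comparing bases, and tuning a recovery algorithm all call for some knowledge of how sparse $x$ is. Lopes~\cite{Lop13,Lop16} proposed to learn this from the measurements by estimating the \emph{numerical sparsity}
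\[
s_q(x):=\exp(H_q(x)),\qquad H_q(x):=\frac1{1-q}\log\sum_{j=1}^p\Big(\frac{|x_j|}{\|x\|_1}\Big)^q .
\]
The cases $q=0$ and $q=1$ are defined by limits, so that $s_0(x)=\|x\|_0$ and $H_1$ is the Shannon entropy. One always has $1\le s_q(x)\le\|x\|_0$.

\subsection{Motivations and the limits of existing theory}
The main result of~\cite{Lop16} (Theorems 2 and 3 and Corollary 1 of the 2015 preprint) is a central limit theorem at rate $1/\sqrt n$ for an estimator of $s_q(x)$ built from stable measurements. It leaves four issues unresolved.
\begin{enumerate}
\item \textbf{The noise.} The $\e_i$ must be i.i.d., symmetric and integrable, and their distribution and scale must be known exactly.
\item \textbf{The choice of $q$.} The values $q=0$, $q=1$ and $q>2$ are excluded, and the limiting variance contains the factor $(1-q)^{-2}$.
\item \textbf{Finite samples.} There is no bound on the error, or on the coverage of the intervals, at a given $n$.
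\item \textbf{Optimality.} The lower bound for estimating $s_q(x)$ in~\cite{Lop16} applies only to deterministic matrices.
\end{enumerate}

\subsection{Contributions}
Our results are expressed through the quantity
\[
\Lambda_q(s):=\min\big\{|1-q|^{-1},\ \log(es)\big\}.
\]

\paragraph{Estimation and inference with unknown noise.}
For all $q\in(0,2]$, our estimator has relative error of order $\Lambda_q(s_q(x))/\sqrt n$ (Theorem~\ref{upper}), and its studentized version satisfies a Berry--Esseen bound (Theorem~\ref{clt}). The noise variables need not be independent, identically distributed, centered or integrable. The same estimator gives dimension-free confidence intervals for $q>2$, where no $q$-stable law exists (Proposition~\ref{large}). The main new ingredient is a compound Poisson measurement law that yields an \emph{exact} estimating equation for $H_q(x)$ with no singularity at $q=1$.

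\paragraph{Minimax rates.}
Let $\mathcal R_q(n,p,s)$ be the infimum of the $\eta>0$ for which some random $n\times p$ matrix and some estimator $\hat s$ achieve $\P(|\log(\hat s/s_q(x))|\le\eta)\ge 3/4$ from noiseless measurements, for every $x\ne0$ with $s_q(x)\le s$. Fix $q_0\in(0,1)$. For $2\le s\le p$, Theorems~\ref{upper}, \ref{lower} and~\ref{zero} give
\begin{equation}\label{rates}
\mathcal R_q(n,p,s)\ \asymp\
\begin{cases}
\Lambda_q(s)/\sqrt n & \text{if } q_0\le q\le 2 \text{ and } C\le n\le p/C,\\[0.1cm]
\sqrt{\log(s/n)/n} & \text{if } q=0 \text{ and } C\log(s/n)\le n\le s/C,
\end{cases}
\end{equation}
with constants depending only on $q_0$. In particular, estimating the Shannon entropy of an arbitrary signed vector to additive error $\eta\le1$ takes $\Theta(\eta^{-2}\log^2p)$ measurements, as long as this number is below a small multiple of $p$.

\subsection{Related work}
\paragraph{Unknown sparsity.} The closest work is~\cite{Lop16}, from which we take the use of empirical characteristic functions at a frequency set by a sample quantile. Zhou and Yu~\cite{ZY17} extended that method to block sparsity. They also require known noise and $q\in(0,2]\setminus\{1\}$.

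\paragraph{Sketching norms and entropy.} Stable sketches are due to Indyk~\cite{Ind06}, and cosine-based estimators appear in~\cite{KNW08}. Pettie and Wang~\cite{PW24} showed that any infinitely divisible law can be used to sketch the sum of its characteristic exponent over the coordinates, with $\mathcal O(\eta^{-2}\log p)$ words. We use an instance of that principle, with a characteristic function of P\'olya type~\cite{Pol49}.

Harvey, Nelson and Onak~\cite{HNO08} estimate $H_1$ by extrapolating from nearby orders. For non-negative integer vectors generated by $N$ updates, they use $\eta^{-2}\log N$ words, up to powers of $\log\log N+\log(1/\eta)$. Signed vectors typically cost them a further factor of $\log N$. Our bound of $\eta^{-2}(1+H_1(x))^2$ measurements has no extra logarithms, depends on neither $N$ nor $p$, and allows noise. For non-negative $x$, Clifford and Cosma~\cite{CC09} need only $\mathcal O(\eta^{-2})$ noiseless measurements. Thus~\eqref{rates} shows that unknown signs make the problem harder by an unbounded factor.

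\paragraph{Lower bounds.} The entropy lower bound of~\cite{KNW08} counts bits, and so it does not constrain real-valued measurements. Comparing two Gaussian priors of nearly equal variance is a standard device for norm estimation (see~\cite[Section 1]{GLW25}), and Theorem~\ref{lower} builds on it. For $q=0$, our upper bound is the classical subsampling idea of~\cite{FM85}, and the new part is the lower bound. Its closest precedent is the logarithmic lower bound of~\cite{BCH23} for constant-factor estimation in group testing, where a measurement returns one bit. Our proof uses a lemma of Gravin, Sun and Tang~\cite{GST22}.

\subsection{Outline}
Section~\ref{sec:proc} constructs the estimator, Section~\ref{sec:main} states its guarantees, and Section~\ref{sec:lower} treats optimality. The proofs are in the appendices. The letters $c,C$ denote positive constants that may change between occurrences, and $a\wedge b:=\min\{a,b\}$.

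\section{Estimation procedure for $s_q(x)$}\label{sec:proc}
Fix $q>0$ and put
\[
(\beta,r):=\begin{cases}(q,\,1/q)&\text{if }1<q\le2,\\ (1,\,q)&\text{otherwise.}\end{cases}
\]
Thus $\beta\in[1,2]$, and $r\le1$ whenever $q\le2$.

\subsection{Sketching with a compound Poisson law}
For $u\ge0$, define
\[
g_q(u):=\frac{u^q-qu}{1-q}\quad(q\ne1),\qquad g_1(u):=u-u\log u .
\]
\begin{definition}
Let $\mathcal P_q$ be the law of $\sum_{k=1}^N W_kU_k^{-1/q}$, where $N$ is Poisson with mean $1$, each $U_k$ is uniform on $(0,1)$, each $W_k$ has density $(1-\cos w)/(\pi w^2)$, and all these variables are independent.
\end{definition}
\begin{lemma}\label{law}
The characteristic function of $\mathcal P_q$ is $\exp(-g_q(|u|\wedge1))$. The function $g_q(u\wedge1)$ is continuous, concave and non-decreasing on $[0,\infty)$, and $\max\{u,u^q\}\le g_q(u)\le1$ on $[0,1]$.
\end{lemma}

We use three types of rows, with known intensities $\gamma_1,\gamma_2>0$.
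\begin{itemize}
\item A row of \emph{type 0} is the zero vector.
\item A row of \emph{type 1} has i.i.d.\ stable entries with characteristic function $\exp(-|\gamma_1u|^\beta)$.
\item A row of \emph{type 2} is $\gamma_2$ times a vector of i.i.d.\ $\mathcal P_q$ entries.
\end{itemize}
If $a$ has type $l$, then $\langle a,x\rangle$ is symmetric with characteristic function $\exp(-\Gamma_l(|t|))$, where
\[
\Gamma_0(t):=0,\qquad \Gamma_1(t):=(\gamma_1t\|x\|_\beta)^\beta,\qquad \Gamma_2(t):=\sum_{j=1}^pg_q\big((\gamma_2t|x_j|)\wedge1\big).
\]
Hence, for every $t\geq0$ and every real number $b$,
\begin{equation}\label{factor}
\E\cos\big(t(\langle a,x\rangle+b)\big)=e^{-\Gamma_l(t)}\cos(tb).
\end{equation}

\subsection{The noise model}
Let $\sigma\geq 0$ be the smallest number such that $|\e_i|\le\sigma$ for at least $95\%$ of the indices $i$.
\begin{assumption}\label{noise}
The vector $\e\in\R^n$ is fixed, and for some $\bar\rho<\infty$,
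\[
\max\Big\{\frac{\sigma}{\gamma_1\|x\|_\beta},\ \frac{\sigma}{\gamma_2\|x\|_{q\wedge1}}\Big\}\le\bar\rho .
\]
\end{assumption}
The procedure uses neither $\sigma$ nor $\bar\rho$. Random noise that is independent of the user's random choices is handled by conditioning on $\e$, and the probability that \textbf{A\ref{noise}} fails is then added to our probability bounds. For i.i.d.\ noise from any law, $\sigma$ is at most the $0.96$-quantile of $|\e_1|$ except with probability $e^{-cn}$. For $q\le2$, the two norms in \textbf{A\ref{noise}} are $\|x\|_1$ and $\|x\|_q$, so the noise regime of~\cite{Lop16} is included.

The possibility of learning an i.i.d.\ noise law from zero rows is mentioned in~\cite{Lop16}. Here we assign the types at random, as treatments are assigned in a randomized experiment. Every type then sees the same factor $\cos(t\e_i)$ in expectation, and no noise law is needed.

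\subsection{An exact estimating equation}
For $\nu>0$ and $(1-r)G+r\nu>0$, define
\[
h_r(G,\nu):=\frac{\log((1-r)G+r\nu)-r\log\nu}{1-r}\quad(r\ne1),\qquad h_1(G,\nu):=\frac G\nu-1+\log\nu .
\]
\begin{lemma}\label{identity}
Let $t>0$ satisfy $G:=\Gamma_2(t)<1$, and put $\nu:=(\gamma_2t\|x\|_\beta)^\beta$. Then
\[
H_q(x)=h_r(G,\nu).
\]
Moreover $G\geq\nu$, and the number $K:=G/((1-r)G+r\nu)$ satisfies
\[
1\le K\le\begin{cases}2\Lambda_q(s_q(x)/G)&\text{if }q\le2,\\ 2^q(s_q(x)/G)^{q-1}&\text{if }q>2.\end{cases}
\]
\end{lemma}
\paragraph{Remarks.} The derivatives of $h_r$ with respect to $\log G$ and $\log\nu$ are $K$ and $1-K$. So $K$ is the factor by which relative errors in $G$ and $\nu$ are amplified. It stays finite at $q=1$.

\subsection{Algorithm for estimating $s_q(x)$}\label{sec:alg}
\begin{enumerate}
\item Independently for each $i$, toss a fair coin to place $i$ in the pilot set or in the main set $M$. Draw a label $L_i$, uniformly from $\{1,2\}$ in the first case and from $\{0,1,2\}$ in the second. Draw an independent row $a_i$ of type $L_i$, and observe $y_i$.
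\item For $k=1,2$, let $Q_k$ be the smallest number such that $|y_i|\le Q_k$ for at least $90\%$ of the pilot indices with label $k$. Put $t_k:=1/(2Q_k)$.
\item For $k=1,2$ and $l\in\{0,k\}$, let $\hat\mu_{kl}$ be the average of $\cos(t_ky_i)$ over $\{i\in M:L_i=l\}$. Put $\hat G_k:=\log(\hat\mu_{k0}/\hat\mu_{kk})$.
\item Put $\hat\nu:=\big(\frac{\gamma_2t_2}{\gamma_1t_1}\big)^\beta\hat G_1$, and return the estimate $\hat s_q(x):=\exp(h_r(\hat G_2,\hat\nu))$.
\item Put $\hat K:=\hat G_2/((1-r)\hat G_2+r\hat\nu)$. For $i\in M$, put
\begin{equation}\label{influence}
\hat\xi_i^{kl}:=3\cdot1\{L_i=l\}\Big(\frac{\cos(t_ky_i)}{\hat\mu_{kl}}-1\Big),\qquad
\hat Z_i:=\frac{1-\hat K}{\hat G_1}\big(\hat\xi_i^{10}-\hat\xi_i^{11}\big)+\frac{\hat K}{\hat G_2}\big(\hat\xi_i^{20}-\hat\xi_i^{22}\big).
\end{equation}
Return the standard error $\se:=|M|^{-1}\big(\sum_{i\in M}\hat Z_i^2\big)^{1/2}$.
\end{enumerate}
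If an expression is undefined, or if $\se=0$, both outputs are set to $1$. The measurements are non-adaptive, since the pilot data affect only how $y$ is processed.

\section{Main results for estimators and confidence intervals}\label{sec:main}
In this section \textbf{A\ref{noise}} is assumed. Except in Proposition~\ref{large}, the constants $c,C$ depend only on $\bar\rho$.

\subsection{Error bounds}
We first show that the pilot step finds frequencies at which Lemma~\ref{identity} applies and the noise can be divided out. Write
\[
G_k:=\Gamma_k(t_k),\qquad \phi_k:=\frac1{|M|}\sum_{i\in M}\cos(t_k\e_i).
\]
\begin{proposition}[The pilot frequencies]\label{pilot}
Let $q>0$. With probability at least $1-Ce^{-cn}$, we have $|M|\ge n/3$ and, for $k=1,2$,
\[
0<t_k<\infty,\qquad \phi_ke^{-G_k}\ge\tfrac12,\qquad c\le G_k\le\log2 .
\]
\end{proposition}

\begin{theorem}[Error bound]\label{upper}
Let $q\in(0,2]$ and $1\le u\le cn$. With probability at least $1-Ce^{-u}$,
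\[
\Big|\log\frac{\hat s_q(x)}{s_q(x)}\Big|\le C\Lambda_q(s_q(x))\sqrt{\frac un}
\qquad\text{and}\qquad
\se\le\frac{C\Lambda_q(s_q(x))}{\sqrt n}.
\]
\end{theorem}
\paragraph{Remarks.} At $q=1$, this says that $\mathcal O(\eta^{-2})$ measurements determine $1+H_1(x)$ to relative error $\eta$, for every signed vector in every dimension. The row entries at $q=1$ have tails heavier than Cauchy by a logarithmic factor. We have not optimized the constants. For a fixed $q\neq1$ and a known noise law, we do not claim a smaller limiting variance than~\cite{Lop16}.

\subsection{Confidence intervals for $s_q(x)$}
Let $\Phi$ be the standard normal distribution function, and let $z_{1-\alpha}:=\Phi^{-1}(1-\alpha)$.
\begin{theorem}[Uniform normal approximation]\label{clt}
For $q\in(0,2]$ and $n\ge3$,
\begin{equation}\label{be}
\sup_{z\in\R}\Big|\P\Big(\frac{\log(\hat s_q(x)/s_q(x))}{\se}\le z\Big)-\Phi(z)\Big|\le\frac{C\log n}{\sqrt n}.
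\end{equation}
\end{theorem}
The next statement is an immediate consequence.
\begin{corollary}[Confidence interval]
For $q\in(0,2]$, $n\geq3$ and $\alpha,\alpha'\in[0,\frac12]$,
\[
\Big|\P\Big(\hat s_q(x)e^{-z_{1-\alpha}\se}\le s_q(x)\le\hat s_q(x)e^{z_{1-\alpha'}\se}\Big)-(1-\alpha-\alpha')\Big|\le\frac{C\log n}{\sqrt n}.
\]
\end{corollary}

\begin{proposition}[Orders above two]\label{large}
Let $q>2$ and $B:=s_q(x)^{q-1}$, and allow $c,C$ to depend on $q$ and $\bar\rho$. Then Theorem~\ref{upper} holds for $1\le u\le cn/B^2$ with $B$ in place of $\Lambda_q(s_q(x))$. Also, \eqref{be} holds with its right side multiplied by $B$.
\end{proposition}
\paragraph{Remarks.} Some polynomial dependence on the sparsity level is necessary for $q>2$. Indeed, $s_q(x)$ and $\|x\|_1$ determine $\|x\|_q$, whose estimation needs at least of order $p^{1-2/q}$ measurements~\cite{ANPW13}. We do not claim that the exponent $q-1$ is optimal.

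\section{Lower bounds for randomized measurements}\label{sec:lower}
A procedure is \emph{adaptive} if each row may depend on the earlier observations, as well as on internal randomness.

\begin{theorem}\label{lower}
Fix $q_0\in(0,1)$. There are $c,C>0$, depending only on $q_0$, with the following property. Let $q\in[q_0,2]$, $p\ge Cn$ and $2\le s\le p$. For every adaptive procedure that computes an estimate $\hat s$ from $n\geq 1$ noiseless measurements, there is an $x\ne0$ with $s_q(x)\le s$ and
\[
\P\Big(\Big|\log\frac{\hat s}{s_q(x)}\Big|\ge\frac{c\,\Lambda_q(s)}{\sqrt n}\Big)\ge\frac13 .
\]
\end{theorem}
\paragraph{Remarks.} The hard signals have one large coordinate and a Gaussian background. No procedure can detect a relative change of order $1/\sqrt n$ in the background level. We choose that level so that such a change moves the entropy by order $\Lambda_q(s)/\sqrt n$.

\begin{theorem}\label{zero}
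There are absolute constants $c,C>0$ such that, if $Cn\le s\le p$ and $n\ge C\log(s/n)$, then
\[
c\sqrt{\frac{\log(s/n)}n}\le\mathcal R_0(n,p,s)\le C\sqrt{\frac{\log(s/n)}n}.
\]
\end{theorem}
\paragraph{Remarks.} The constants in Theorem~\ref{upper} stay bounded as $q\downarrow0$, so the non-adaptive minimax rate is discontinuous at $q=0$. It is common to approximate $\|x\|_0$ by taking $q$ small~\cite{CDIM03,Lop16}. Theorem~\ref{zero} shows that no non-adaptive method of this or any other kind attains the rate $1/\sqrt n$ uniformly over real signals. The hard signals have a very large dynamic range.

\appendix
\section{Proofs for Section~\ref{sec:proc}}
\subsection{Lemma~\ref{law} -- the measurement law}
\emph{Proof.} The variable $W_1$ has characteristic function $\max\{1-|u|,0\}$. By the compound Poisson formula, $\mathcal P_q$ has characteristic function $\exp(-\psi(|u|))$, where
\[
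\psi(u):=\E\min\{1,\,uU_1^{-1/q}\}.
\]
This function is continuous, concave and non-decreasing, and it equals $1$ for $u\ge1$. For $0<u\le1$,
\[
\psi(u)=u^q+u\int_{u^q}^1v^{-1/q}\,dv=g_q(u).
\]
In that range, the minimum defining $\psi$ lies in $[u,1]$ and equals $1$ with probability $u^q$. This gives the stated bounds.\qed

\subsection{Lemma~\ref{identity} -- the estimating equation}
\emph{Proof.} We have $(1-r)g_r(u)+ru=u^r$. Hence every non-zero vector $v$ with non-negative entries satisfies
\begin{equation}\label{algebra}
H_r(v)=h_r\Big(\sum_jg_r(v_j),\ \sum_jv_j\Big),
\end{equation}
where the case $r=1$ follows by direct substitution. Substitution also gives, for either form of $(\beta,r)$,
\begin{equation}\label{dual}
g_q(u)=g_r(u^\beta),\qquad H_q(x)=H_r(|x_1|^\beta,\dots,|x_p|^\beta).
\end{equation}
Since $g_q(1)=1$, the condition $G<1$ forces $\gamma_2t|x_j|<1$ for all $j$. Put $v_j:=(\gamma_2t|x_j|)^\beta$. Then $G=\sum_jg_r(v_j)$ and $\nu=\sum_jv_j$, so \eqref{algebra}, \eqref{dual} and the scale invariance of $H_r$ give $H_q(x)=h_r(G,\nu)$. Lemma~\ref{law} gives $G\ge\nu$.

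Next, put $\chi(w):=h_r(e^w,1)$ and $w_0:=\log(G/\nu)\ge0$. Then
\begin{equation}\label{chi}
h_r(G,\nu)=\log\nu+\chi(\log(G/\nu)),\qquad \chi(0)=0,\qquad \frac1{\chi'(w)}=1-r+re^{-w}.
\end{equation}
So $\chi'$ is increasing with $\chi'(0)=1$, and $K=\chi'(w_0)\ge1$.

Suppose $q\le2$, so that $r\le1$. Then $K\le1/(1-r)\le2/|1-q|$. Also $\chi''/\chi'=re^{-w}\chi'\le1$, and therefore
\[
H_q(x)-\log G=\int_0^{w_0}(\chi'-1)\,dw\ \ge\ \int_0^{w_0}(\chi'-1)\frac{\chi''}{\chi'}\,dw=K-1-\log K\ \ge\ \frac K2-1 .
\]
This says $K\le2\log(es_q(x)/G)$.

Suppose $q>2$. Then $(1-r)G+r\nu=\sum_jv_j^q=\nu^qs_q(x)^{1-q}$. Since $g_q(u)\le2u$, we have $\nu\ge G/2$, and the bound on $K$ follows.\qed

\section{Proofs for Section~\ref{sec:main}}
\subsection{Proposition~\ref{pilot} -- the pilot frequencies}
\emph{Proof.} The bound on $|M|$ follows from Hoeffding's inequality. Fix $k\in\{1,2\}$. Let $P_k$ be the set of pilot indices with label $k$, so that $\P(i\in P_k)=1/4$. Let $S=\langle a,x\rangle$ for a fresh row $a$ of type $k$, and put
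\[
f_i(v):=\P(|S+\e_i|\le v),\qquad F(v):=\frac1n\sum_{i=1}^nf_i(v),\qquad v_0:=\min\{v\ge0:F(v)\ge0.85\}.
\]
The only possible atom of $S$ is at $0$, and its mass is at most $e^{-1}$. Hence $v_0>0$.

\paragraph{The frequency is not too large.} Each of the sums
\[
\sum_{i=1}^n1\{i\in P_k\}\big(0.9-1\{|y_i|<v_0\}\big),\qquad \sum_{i=1}^n1\{i\in M\}\big(f_i(v_0)-0.8\big)
\]
has independent bounded terms and mean at least $n/80$. By Hoeffding's inequality, both are positive except with probability $2e^{-cn}$. Positivity of the first gives $Q_k\ge v_0$, and so $t_kv_0\le1/2$. Positivity of the second, together with~\eqref{factor}, then gives
\[
\phi_ke^{-G_k}=\frac1{|M|}\sum_{i\in M}\E_S\cos(t_k(S+\e_i))\ge0.8\cos(1/2)-0.2>\tfrac12 .
\]
Since $\phi_k\le1$, this implies $G_k\le\log2$.

\paragraph{The frequency is not too small.} By continuity, there is a $\tau>0$ with $\Gamma_k(\tau)=0.01$. The truncation inequality for characteristic functions gives
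\[
\P(|S|>2/\tau)\le\frac1\tau\int_{-\tau}^\tau\big(1-e^{-\Gamma_k(|t|)}\big)\,dt\le0.02 .
\]
If $k=1$, then $\tau\gamma_1\|x\|_\beta\le1$. If $k=2$, no term of $\Gamma_2(\tau)$ is truncated, so Lemma~\ref{law} gives $(\tau\gamma_2\|x\|_{q\wedge1})^{q\wedge1}\le\Gamma_2(\tau)\le1$. In both cases \textbf{A\ref{noise}} yields $\sigma\le\bar\rho/\tau$.

Thus $v_1:=(2+\bar\rho)/\tau$ satisfies $F(v_1)\ge0.95\cdot0.98>0.93$. Applying Hoeffding's inequality to $\sum_i1\{i\in P_k\}(1\{|y_i|\le v_1\}-0.9)$ shows that $Q_k\le v_1$, except with probability $e^{-cn}$. On that event, $t_k\ge\tau/(4+2\bar\rho)$.

Finally, $\Gamma_k(\lambda\tau)\ge\lambda^2\Gamma_k(\tau)$ for $\lambda\in[0,1]$. This holds for $k=1$ because $\beta\le2$, and for $k=2$ by concavity. Hence $G_k\ge0.01/(4+2\bar\rho)^2$.\qed

\subsection{Theorems~\ref{upper} and~\ref{clt} -- error bound and normal approximation}
\emph{Proof.} Condition on the set $M$ and on the pilot data, and assume that the event of Proposition~\ref{pilot} holds. The probability $Ce^{-cn}$ of its complement is absorbed in both conclusions. The pairs $(L_i,y_i)$, $i\in M$, are now independent.

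Write $m:=|M|$ and $m_l:=|\{i\in M:L_i=l\}|$, and let a bar denote an average over $M$. Apply Lemma~\ref{identity} at $t=t_2$, with its $\nu$ and $K$. Since $G_2\ge c$,
\begin{equation}\label{Kbound}
1\le K\le C\Lambda_q(s_q(x)).
\end{equation}
For $l\in\{0,k\}$, put $\mu_{kl}:=\phi_ke^{-\Gamma_l(t_k)}\in[\frac12,1]$. Then
\[
G_k=\log(\mu_{k0}/\mu_{kk}),\qquad \hat\nu/\nu=\hat G_1/G_1 .
\]
Define $\xi_i^{kl}$ and $Z_i$ by~\eqref{influence}, with $(\mu_{kl},G_k,K)$ in place of their estimates. Then $|\xi_i^{kl}|\le9$ and $|Z_i|\le CK$.

\paragraph{Means.} By~\eqref{factor},
\[
\E\xi_i^{kl}=\frac{\cos(t_k\e_i)}{\phi_k}-1 .
\]
The right side averages to zero over $M$, so $\E\bar\xi^{kl}=0$. It also does not depend on $l$, so $\E Z_i=0$ for each individual $i$.

\paragraph{Variances.} Let $S=\langle a,x\rangle$ for a row of type 2. Monotonicity and concavity give $G_2\le\Gamma_2(2t_2)\le2G_2$. Hence both
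\[
\var(\cos t_2S)=\tfrac12\big(1+e^{-\Gamma_2(2t_2)}\big)-e^{-2G_2}
\qquad\text{and}\qquad
\var(\sin t_2S)=\tfrac12\big(1-e^{-\Gamma_2(2t_2)}\big)
\]
are at least $\frac12(1-e^{-G_2})\ge c$. The two variables are uncorrelated by symmetry, so the addition formula gives $\var(\cos t_2(S+\e_i))\ge c$. On the event $L_i=2$ we have $Z_i=-K\xi_i^{22}/G_2$. It follows that
\begin{equation}\label{varbound}
cK^2\le\vartheta:=\frac1m\sum_{i\in M}\E Z_i^2\le CK^2 .
\end{equation}

\paragraph{Linearization.} Put $\eta:=\sqrt{u/n}$, which is small because $u\le cn$. By Hoeffding's inequality, with probability at least $1-Ce^{-u}$,
\begin{equation}\label{good}
\bar\xi^{kl}=\mathcal O(\eta),\qquad \frac{3m_l}m=1+\mathcal O(\eta),\qquad \frac1m\sum_{i\in M}Z_i^2=\vartheta+\mathcal O(K^2\eta)
\end{equation}
for all the relevant $k$ and $l$. We work on this event. There,
\[
\frac{\hat\mu_{kl}}{\mu_{kl}}-1=\frac m{3m_l}\,\bar\xi^{kl}=\bar\xi^{kl}+\mathcal O(\eta^2).
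\]
Taking logarithms twice and using $G_k\ge c$ gives
\[
\delta_k:=\log\frac{\hat G_k}{G_k}=\frac{\bar\xi^{k0}-\bar\xi^{kk}}{G_k}+\mathcal O(\eta^2)=\mathcal O(\eta).
\]
Let $w_0:=\log(G_2/\nu)$ and $\kappa:=Kre^{-w_0}$. By~\eqref{chi},
\begin{equation}\label{perturb}
\frac K{\chi'(w_0+\delta)}=1+\kappa(e^{-\delta}-1),
\end{equation}
and $\kappa\le1$ because $r\le1$. So $\chi'=K(1+\mathcal O(\eta))$ between $w_0$ and $w_0+\delta_2-\delta_1$. In particular, $\hat K=K(1+\mathcal O(\eta))$. Using~\eqref{chi} once more,
\begin{equation}\label{linear}
\log\frac{\hat s_q(x)}{s_q(x)}=\delta_1+\chi(w_0+\delta_2-\delta_1)-\chi(w_0)=(1-K)\delta_1+K\delta_2+\mathcal O(K\eta^2)=\bar Z+\mathcal O(K\eta^2).
\end{equation}
The estimates above also give $\max_i|\hat Z_i-Z_i|=\mathcal O(K\eta)$. With \eqref{varbound} and~\eqref{good}, this yields
\begin{equation}\label{sebound}
\se=\sqrt{\vartheta/m}\,(1+\mathcal O(\eta)).
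\end{equation}
Since $\bar Z=\mathcal O(K\eta)$ by~\eqref{good}, Theorem~\ref{upper} follows from \eqref{Kbound}, \eqref{varbound}, \eqref{linear} and~\eqref{sebound}.

\paragraph{Normal approximation.} We may assume that $n$ is large, and take $u=\log n$. By \eqref{varbound}, \eqref{linear} and~\eqref{sebound}, with probability at least $1-C/n$,
\[
\frac{\log(\hat s_q(x)/s_q(x))}{\se}=\frac{\sqrt m\,\bar Z}{\sqrt\vartheta}+\mathcal O\Big(\frac{\log n}{\sqrt n}\Big).
\]
The variables $Z_i/\sqrt\vartheta$ are independent, centered and bounded by $C$, and their variances average to $1$. By the Berry--Esseen theorem for non-identical summands, the distribution function of $\sqrt m\,\bar Z/\sqrt\vartheta$ is within $C/\sqrt m$ of $\Phi$. As $\Phi$ is Lipschitz, \eqref{be} follows.\qed

\subsection{Proposition~\ref{large} -- orders above two}
\emph{Proof.} The preceding proof uses $q\le2$ only in~\eqref{Kbound} and in the bound $\kappa\le1$. For $q>2$, Lemma~\ref{identity} gives $K\le CB$ and $\kappa\le qK\le CB$.

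If $u\le cn/B^2$, then $B\eta$ is small. So \eqref{perturb} shows that $\chi$ is defined between $w_0$ and $w_0+\delta_2-\delta_1$, with $\chi'=K(1+\mathcal O(B\eta))$ there. The remainders in \eqref{linear} and~\eqref{sebound} become $\mathcal O(KB\eta^2)$ and $\mathcal O(B\eta)$, which proves the first claim.

The second claim is trivial unless $B\log n/\sqrt n$ is small. In that case $u=\log n$ is allowed, and the last step of the preceding proof has remainder $\mathcal O(B\log n/\sqrt n)$.\qed

\section{Proofs for Section~\ref{sec:lower}}
\subsection{Theorem~\ref{lower} -- adaptive measurements}
\emph{Proof.} Here $\min\{q_0,\frac12\}\le r\le1$. Put $\Lambda:=\min\{\log s,\,1/(1-r)\}$, so that $\Lambda\ge\log2$ and $\Lambda\ge\Lambda_q(s)/3$. Let $d:=p-1$, let $\zeta\sim N(0,I_d)$, and put $v_j:=|\zeta_j|^\beta/\E|\zeta_1|^\beta$. For $b\in\R$, consider the random signal
\[
x^{(b)}:=(1,\ \theta_b\zeta),\qquad \theta_b^\beta:=\frac{e^b}{d\,\E|\zeta_1|^\beta}.
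\]
Let $\bar v$ be the average of the $v_j$, and let $\varsigma(a):=e^a/(1+e^a)$. By~\eqref{dual},
\begin{equation}\label{twopart}
H_q(x^{(b)})=f\big(b+\log\bar v,\ H_r(v)\big),
\end{equation}
where
\[
f(a,\lambda):=\log(1+e^a)+I(a,\lambda),\qquad I(a,\lambda):=\int_0^{\lambda-a}\varsigma(a+(1-r)u)\,du .
\]
For $r<1$, this is checked by using
\begin{equation}\label{Iformula}
(1-r)I(a,\lambda)=\log\frac{1+e^{ra+(1-r)\lambda}}{1+e^a},
\end{equation}
and the case $r=1$ follows by continuity. Differentiating gives
\begin{equation}\label{derivs}
0\le\partial_\lambda f\le1,\qquad \partial_af=r\int_0^{\lambda-a}\big[\varsigma(1-\varsigma)\big](a+(1-r)u)\,du .
\end{equation}

\paragraph{Concentration of the background.} By~\eqref{algebra},
\[
H_r(v)=\log d+h_r\Big(\frac1d\sum_jg_r(v_j),\ \bar v\Big).
\]
For $u\ge1$ we have $|g_r'(u)|\le\log u$. So $|g_r(u)|\le1+u^2$ for all $u\geq0$, and the second moments of $g_r(v_1)$ and $v_1$ are bounded by an absolute constant.

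The gradient of $h_r$ is $(1/D,\ (1-G/D)/\nu)$, where $D=(1-r)G+r\nu$. At the point $P:=(\E g_r(v_1),1)$ we have $D=\E v_1^r\ge\E(v_1\wedge1)\ge c$. Hence the gradient is bounded by an absolute constant on a ball of absolute radius around $P$. It is likewise bounded on the segment from $P$ to $(1,1)$, and $h_r(1,1)=0$.

Therefore $\lambda_0:=\log d+h_r(P)\ge\log d-C$. Since $p$ is large, $\lambda_0\ge\max\{2,\frac12\log p\}$. By Chebyshev's inequality, there is an absolute constant $C_1$ such that the event
\[
\mathcal E:=\big\{|H_r(v)-\lambda_0|+|\log\bar v|\le C_1/\sqrt d\,\big\}
\]
has probability at least $0.9$.

\paragraph{Choice of the background level.} For $a\le0$, put $F(a):=f(a,\lambda_0)$ and $I:=I(a,\lambda_0)$. We have
\[
I\ge\lambda_0\varsigma(a)\ge e^a\ge\log(1+e^a),
\]
so $I\le F\le2I$. By~\eqref{derivs}, $0\le F'\le F$. Also $F(a)\to0$ as $a\to-\infty$, while $F(-1)\ge\lambda_0/4>\Lambda/10$. So there is an $a_0<-1$ with $F(a_0)=\Lambda/10$.

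For $|a-a_0|\le1$, the bound $0\le F'\le F$ gives $\Lambda/30\le F(a)\le0.3\Lambda$. In particular $(1-r)I\le1$. By~\eqref{Iformula}, we then have $1-\varsigma\ge1/(2e)$ throughout the integral in~\eqref{derivs}. Consequently,
\begin{equation}\label{slope}
F'(a)\ge\frac{rI}{2e}\ge\frac{rF(a)}{4e}\ge\frac{r\Lambda}{400}\qquad\text{for }|a-a_0|\le1 .
\end{equation}

Put $\delta:=1/(20\sqrt n)$, $\Delta:=r\Lambda\delta/1600$ and $x^\pm:=x^{(a_0\pm\delta)}$. The condition $p\ge Cn$ ensures that $C_1/\sqrt d\le\min\{\delta/2,\Delta\}$. By \eqref{twopart}, \eqref{derivs} and~\eqref{slope}, on $\mathcal E$,
\begin{equation}\label{separation}
H_q(x^-)\le\frac\Lambda{10}-\Delta,\qquad \frac\Lambda{10}+\Delta\le H_q(x^+)\le0.3\Lambda+\Delta\le\log s .
\end{equation}

\paragraph{The two priors are hard to distinguish.} Fix the internal randomness of the procedure. The first coordinate of the signal is known, so only the last $d$ coordinates of each row matter. By the Gram--Schmidt process, we may assume without loss of information that these form a unit vector orthogonal to the earlier ones. Given the past, the component of $\zeta$ orthogonal to the earlier rows is still standard Gaussian. So under $x^{(b)}$ the observations are i.i.d.\ $N(0,\theta_b^2)$, and $\hat s$ is a function of them.

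The two variances have log-ratio $\omega=4\delta/\beta\le1/(5\sqrt n)$. The Kullback--Leibler divergence between the two laws of the observations is thus
\[
\frac n2(e^{-\omega}-1+\omega)\le\frac{n\omega^2}4\le0.01 .
\]
By Pinsker's inequality, their total variation distance is at most $0.08$.

Consider the test that chooses $x^+$ when $\log\hat s>\Lambda/10$. Under one of the two priors it errs with probability at least $0.46$. Under that prior, with probability at least $0.36$ it errs and $\mathcal E$ holds. On this event, \eqref{separation} gives $s_q(x)\le s$ and $|\log\hat s-H_q(x)|\ge\Delta$. Hence some realization of the signal has the required property.\qed

\subsection{Theorem~\ref{zero} -- the $\ell_0$ norm}
We use the following published result.
\begin{lemma}[{\cite[Lemma 2.4]{GST22}}]\label{osi}
For every integer $s\geq1$ and every $\delta>0$, there are random positive integers $T_1>\dots>T_s$ such that any two subsequences of $(T_1,\dots,T_s)$, given by fixed index sets of equal size, have laws within total variation distance $\delta$.
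\end{lemma}

\noindent\emph{Proof of the lower bound.} We may assume that $s$ is an integer and, by ignoring the other coordinates, that $p=s$. Fix a procedure. Any internal randomness it uses is regarded as part of $A$. Write $A_j$ for the $j$th column, and put
\[
J:=\lfloor\tfrac12\log_2(s/n)\rfloor,\qquad \eta:=\tfrac1{20}\sqrt{J/n}.
\]
The hypotheses give $1\le J\le n$. We show that the error $\eta/20$ is not achievable.

\paragraph{A random basis.} Give the indices $1,\dots,s$ independent exponential arrival times of rate $1$, independent of $A$. Let $N_t$ be the number of arrivals by time $t$. Let $B_t$ list, in order of arrival, those indices that have arrived by time $t$ and whose column lies outside the span of the columns that arrived earlier.

An index whose column is outside the span of the listed columns has not yet arrived. Thus, given $A$, the list $B_t$ is a Markov chain that appends each such index at rate $1$. It jumps at most $n$ times. The intervals $(t/2,t]$ with $t\in\{2^{-1},\dots,2^{-J}\}$ are disjoint, so one of these values of $t$ satisfies
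\[
\E\big(|B_t|-|B_{t/2}|\big)\le n/J .
\]
Fix this $t$, and put $t':=(1+\eta)t$.

Multiplying all jump rates by $1+2\eta$ during $(t/2,t]$ changes the law of $(A,B_t)$ into that of $(A,B_{t'})$. Let $Y$ be the number of jumps in this interval, and let $V$ be the integral of the original total jump rate over it. The likelihood ratio of the modified path law to the original one is $(1+2\eta)^Ye^{-2\eta V}$. Under the original law, $\E V=\E Y$. The Kullback--Leibler divergence of the original path law from the modified one is therefore
\[
\big(2\eta-\log(1+2\eta)\big)\,\E Y\le2\eta^2n/J=1/200 .
\]
Pinsker's inequality gives
\begin{equation}\label{tvbasis}
d_{\mathrm{TV}}\big((A,B_t),\,(A,B_{t'})\big)\le0.05 .
\end{equation}

\paragraph{Signals that reveal only the basis.} Take $T_1>\dots>T_s$ from Lemma~\ref{osi} with $\delta=0.01$, and take i.i.d.\ standard Gaussians $\zeta_1,\dots,\zeta_s$. These two sequences are independent of each other, of $A$, and of the arrival times. For a number $R>1$ chosen below, put $X_i:=R^{T_i}\zeta_i$.

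For $\tau\in\{t,t'\}$, let $x^{(\tau)}$ take the value $X_i$ at the $i$th index to arrive, for each $i\le N_\tau$, and let it be zero elsewhere. Then $\|x^{(\tau)}\|_0=N_\tau$ almost surely. Write $B_\tau=(b_1,\dots,b_d)$. We claim that for large $R$,
\begin{equation}\label{tvreduce}
d_{\mathrm{TV}}\Big(\big(A,\,Ax^{(\tau)}\big),\ \big(A,\,\textstyle\sum_{l=1}^dX_lA_{b_l}\big)\Big)\le0.02 .
\end{equation}

To see this, condition on $A$ and the arrival times. Let $i_1<\dots<i_d$ be the arrival ranks of $b_1,\dots,b_d$, and let $\mathcal U$ be the set of the other ranks up to $N_\tau$. A column with rank in $\mathcal U$ is a linear combination of listed columns that arrived before it. Hence
\[
Ax^{(\tau)}=\sum_{l=1}^d\Big(X_{i_l}+\sum_{i\in\mathcal U,\ i>i_l}c_{li}X_i\Big)A_{b_l},
\]
with finite coefficients $c_{li}$ that depend only on $A$ and the arrival times.

Now condition also on $T$ and on $(\zeta_i)_{i\in\mathcal U}$. The $d$ expressions in parentheses are independent Gaussians. Since $T_i\le T_{i_l}-1$ for $i>i_l$, the mean of the $l$th is at most $R^{-1}\sum_i|c_{li}\zeta_i|$ standard deviations from zero. So deleting the inner sums changes the joint law by at most
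\[
\E\min\Big\{1,\ R^{-1}\sum_{l,i}|c_{li}\zeta_i|\Big\}
\]
in total variation. By dominated convergence, we can choose $R$, depending on the law of $A$, to make this at most $0.01$ for both values of $\tau$. By Lemma~\ref{osi}, replacing $(X_{i_1},\dots,X_{i_d})$ with $(X_1,\dots,X_d)$ costs at most a further $0.01$. This proves~\eqref{tvreduce}.

The second pair in~\eqref{tvreduce} is generated from $(A,B_\tau)$ by a random mechanism that does not depend on $\tau$. Combining \eqref{tvbasis} and~\eqref{tvreduce} gives
\begin{equation}\label{tvfinal}
d_{\mathrm{TV}}\big((A,Ax^{(t)}),\,(A,Ax^{(t')})\big)\le0.09 .
\end{equation}

\paragraph{The two sparsity levels are separated.} The variable $N_\tau$ is binomial with mean $s(1-e^{-\tau})\ge st/2\ge\sqrt{sn}/2$. So $\eta^2\,\E N_\tau\ge\sqrt{s/n}/800$, which is large because $s\ge Cn$. Chebyshev's inequality then gives $|\log(N_\tau/\E N_\tau)|\le\eta/10$ with probability at least $0.99$. On the other hand, since $t'\le1$ and $\eta\le1/20$,
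\[
\log\frac{\E N_{t'}}{\E N_t}=\int_t^{t'}\frac{du}{e^u-1}\ge\tfrac12\log(1+\eta)\ge0.4\eta .
\]
Suppose the procedure had error at most $\eta/20$ with probability $3/4$ for every non-zero signal. Comparing $\log\hat s$ with the midpoint of $\log\E N_t$ and $\log\E N_{t'}$ would then identify $\tau$ with probability at least $0.74$ in each case. This contradicts~\eqref{tvfinal}.\qed

\medskip
\noindent\emph{Proof of the upper bound.} Put $k:=\|x\|_0$ and $n':=\lfloor n/2\rfloor$. First take $n'$ standard Gaussian rows. Almost surely, the resulting measurement vector lies outside the span of every set of fewer than $n'$ columns that omits an index in the support of $x$. So the least number of columns whose span contains it is $k\wedge n'$. These rows therefore either reveal $k$ or certify that $k\ge n'$.

Suppose $k\ge n'$. Put $J':=\lceil\log_2(s/n')\rceil$, $m:=\lfloor n'/(J'+1)\rfloor$, and $k_l:=2^ln'$ for $0\le l\le J'$. The hypotheses make $m$ large. For each $l$, use $m$ further rows whose entries are independently standard Gaussian with probability $1-e^{-1/k_l}$, and zero otherwise. Such a measurement vanishes with probability $\pi_l:=e^{-k/k_l}$. Let $\hat\pi_l$ be the observed frequency of zeros. Return $\hat s:=k_l\log(1/\hat\pi_l)$ for the least $l$ with $\hat\pi_l\ge1/4$.

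Let $l^*$ be the least $l$ with $k_l\ge k$, so that $e^{-1}\le\pi_{l^*}\le e^{-1/2}$. Then
\[
\sum_{l\le l^*}\var(\hat\pi_l)\le\frac1m\sum_{i\ge0}\exp(-2^{i-1})\le\frac2m .
\]
With probability at least $3/4$, we thus have $|\hat\pi_l-\pi_l|\le\sqrt{8/m}$ for all $l\le l^*$. On this event, the selected level satisfies $l\le l^*$ and $1/5\le\pi_l\le e^{-1/2}$. Hence $|\log(\hat s/k)|\le C/\sqrt m\le C\sqrt{\log(s/n)/n}$.\qed

\end{document}
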